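\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{On the infimum of a polynomial function on an arbitrary semialgebraic set and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the algebraic degree, the height and the absolute value of any finite infimum, attained or not, of an integer polynomial on a connected component of an arbitrary semialgebraic set. The degree bound and the exponent in the height bound are optimal for all $n\ge2$ variables and all degrees $d\ge 2$. The exponent in the bound for the absolute value has optimal order in $d$ for fixed $n$. As an application, we reduce the exponent in the separation bound for a compact component from order $d^{2n}$ to the optimal order $d^n$.
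\end{abstract}

\section{Introduction}

Let $T\subset\R^n$, $n\ge2$, be a semialgebraic set described by $m$ integer polynomials, let $C$ be a connected component of $T$, and let $g\in\Z[x_1,\dots,x_n]$ be bounded below on $C$. The infimum $g^*$ of $g$ on $C$ is an algebraic number. We want the best bounds for its degree and height, and with them a lower bound for $|g^*|$ when $g^*\neq0$. Such bounds tell a numerical method how many digits it needs in order to decide whether an optimal value is zero.

Suppose that all the polynomials have degree at most $d\ge2$. For generic data with $s$ active constraints, Nie and Ranestad \cite{NR} showed that the algebraic degree of the problem is
$$D_s=\binom ns d^s(d-1)^{n-s}.$$
Jeronimo, Perrucci and Tsigaridas \cite{JPT} treated non-generic data, assuming that $T$ is basic closed, that $d$ is even, and that $C$, or at least the nonempty set of minimizers, is compact (see also \cite{JP}). They proved that $g^*$ has degree at most $\max_s D_s\le 2^{n-1}d^n$ and that, if $g^*\ne0$,
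\begin{equation}\label{old}
|g^*|\ge(2^{4-\frac n2}\tilde Hd^n)^{-n2^nd^n},\qquad \tilde H=\max\{H,2n+2m\},
\end{equation}
where $H$ bounds the coefficients. For an infimum that is not attained, quantifier elimination gives exponents $d^{O(n)}$ with unspecified constants \cite[Chapter 14]{BPR}. El Hilany and Tsigaridas \cite{ET} obtained bounds with $n^2$ in place of $O(n)$, assuming that every subfamily of the constraints defines a smooth complete intersection. They also gave smaller bounds for unconstrained and for Newton non-degenerate problems.

In this paper we remove all these hypotheses. As in \cite{JPT}, we deform the data by diagonal forms and estimate a bihomogeneous resultant by means of \cite{So}. There are three changes. A second parameter makes the problem coercive. The coefficients of the deformation are powers of a parameter, so that their size does not grow with $m$. Finally, we divide the resultant by an extraneous factor, which leaves the discriminant of a complete intersection \cite{Be} and gives the exact exponent.

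The \emph{length} of a polynomial is the sum of the absolute values of its coefficients. The \emph{Mahler measure} of $Q=c\prod_i(U-\alpha_i)$ is $M(Q)=|c|\prod_i\max\{1,|\alpha_i|\}$. For an algebraic number $\alpha$, $M(\alpha)$ is the measure of its minimal polynomial over $\Z$. Our main result is the following.

\begin{theorem}\label{main}
Let $f_1,\dots,f_m,g\in\Z[x_1,\dots,x_n]$ have degree at most $d$ and length at most $L$, where $n,d\ge2$ and $L\ge1$. Let $T\subset\R^n$ be defined by any Boolean combination of sign conditions on $f_1,\dots,f_m$, and let $C$ be a connected component of $T$ on which $g$ is bounded below. Put
$$D=\max_{0\le s\le\min\{m,n\}}D_s,\qquad B=8(n+1)d\,(L+2n+2).$$
Then $g^*=\inf_Cg$ is an algebraic number of degree at most $D$, and $M(g^*)\le B^{(n+1)D}$. In particular, either $g^*=0$ or
$$B^{-(n+1)D}\le|g^*|\le B^{(n+1)D}.$$
\end{theorem}

One may take $L=\binom{n+d}{n}H$. Since $D_s/(2d-1)^n$ is a binomial probability, $D=O((2d-1)^n/\sqrt n)$. Thus the exponent $n(2d)^n$ in \eqref{old} becomes $O(\sqrt n\,(2d-1)^n)$, and the bounds no longer depend on $m$ once $m\ge n$. Part of the gain in the exponent is implicit in \cite{JPT}, where an intermediate estimate has exponent $(n+1+\frac{n-s}{d-1})D_s$ when $\deg g=d$. The next result shows that nothing more can be removed from the bounds for the degree and the height, even in the compact case.

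\begin{theorem}\label{sharp}
Fix $n,d\ge2$ and $m\ge1$, and consider instances of Theorem \ref{main} in which $T$ is an algebraic set and $C$ is compact.
\begin{itemize}
\item[(a)] There are $c>0$ and instances with $L\to\infty$ in which $g^*$ has degree exactly $D$ and $M(g^*)\ge cL^{(n+1)D}$.
\item[(b)] If $m\ge n$, there are instances with $L\to\infty$ and $0<g^*\le L^{-\kappa+o(1)}$, where $\kappa=\max\{d^n,\ nd(d-2)^{n-1}\}$.
\end{itemize}
\end{theorem}

For the absolute value alone we do not determine the best exponent. When $m\ge n$ it lies between $\kappa$ and $(n+1)D$, and both numbers have order $d^n$ for fixed $n$.

Our application concerns the distance between connected components. The bound in \cite{JPT} has exponent $n2^{2n}d^{2n}$, because it comes from a minimization in $2n$ variables. The bound for isolated points in \cite{EMT} has an exponent of order $d^{2n-1}$. We show that the doubling of variables can be avoided, for components of any dimension.

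\begin{theorem}\label{sep}
Let $T_1,T_2\subset\R^n$ be basic closed semialgebraic sets, each defined by any finite number of integer polynomials of degree at most $d$ and length at most $L$. Let $C_1$ be a compact connected component of $T_1$, and let $C_2$ be a connected component of $T_2$ disjoint from $C_1$. Then
$$\dist(C_1,C_2)\ge B^{-2(n+1)D},$$
where $B$ is as in Theorem \ref{main} and $D=\max_{0\le s\le n}D_s$.
\end{theorem}

Section \ref{sec:inf} introduces the deformation, relates it to the infimum, and proves Theorems \ref{main} and \ref{sharp}. Section \ref{sec:sep} proves Theorem \ref{sep}. It ends with examples showing that the order $d^n$ is optimal there and that, for separation, compactness cannot be dropped.

\section{The infimum of a polynomial function}\label{sec:inf}

We keep the hypotheses of Theorem \ref{main}. The set $T$ is a union of sets on which every $f_i$ has a prescribed sign. Hence $C$ is a finite union of connected components of such sets, and $g$ has infimum $g^*$ on one of them. After renumbering and changing signs, we may therefore assume that
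$$T=\{x\in\R^n\mid f_1(x)=\dots=f_l(x)=0,\ f_{l+1}(x)>0,\dots,f_m(x)>0\}.$$

\subsection{The deformation}

For $0\le s\le n$, put $E_s=(n+1)D_s$ and $e_s=\frac{n-s}{d-1}D_s$. Let $F=(F_0,\dots,F_s)$ be a tuple of forms of degree $d$ in $x_0,\dots,x_n$. We use the following notation.
\begin{itemize}
\item $\Delta_s(F)$ is the discriminant of $F$. It is an irreducible integer polynomial in the coefficients of $F$. It vanishes exactly when the $F_i$ have a common zero in $\P^n(\C)$ at which their gradients are linearly dependent. It is homogeneous of degree $(s+1)\binom{n+1}{s+1}d^s(d-1)^{n-s}=E_s$ \cite[Th\'eor\`eme 1.3 and Exemple 1.10]{Be}. For $s=n$ it is the classical resultant, which vanishes whenever there is a common zero.
\item For $s<n$, $\Gamma_s(F)$ is the discriminant of the restrictions of the $F_i$ to $x_0=0$. By the same formula, its degree is $n\binom{n-1}sd^s(d-1)^{n-1-s}=e_s$. We put $\Gamma_n=1$.
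\item A form is \emph{diagonal} if it is a linear combination of $x_0^d,\dots,x_n^d$.
\item Polynomials in $x=(x_1,\dots,x_n)$ are homogenized to degree $d$ before $\Delta_s$ or $\Gamma_s$ is applied to them. By Euler's identity, $\Delta_s(h_0,\dots,h_s)=0$ if the $h_i$ have a common zero in $\R^n$ at which their gradients are dependent.
\end{itemize}

We need two facts about these polynomials. They are proved in Section \ref{sec:bounds}.

\begin{lemma}\label{diag}
Neither $\Delta_s$ nor $\Gamma_s$ vanishes identically on tuples of diagonal forms. For $F$ with indeterminate coefficients, $\Delta_s(F_0-Ux_0^d,F_1,\dots,F_s)$ has degree exactly $D_s$ in $U$.
\end{lemma}

\begin{lemma}\label{size}
If $F_0,\dots,F_s$ have complex coefficients and length at most $\Lambda$, then
$$|\Delta_s(F)|\le(2\Lambda)^{E_s}\bigl(2(n+1)d^d\bigr)^{e_s}\le\bigl(8(n+1)d\Lambda\bigr)^{E_s}.$$
\end{lemma}

Fix an integer $K>\max_sE_s$. For $i\ge0$ define
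$$\pi_i(t,x)=t^{w_{i0}}+\sum_{j=1}^nt^{w_{ij}}x_j^d,\qquad w_{ij}=K^{i(n+1)+j}.$$
On any bounded subset of $\R^n$, $\pi_i(t,\cdot)$ is positive for small $t>0$ and tends uniformly to $0$ with $t$. This holds whatever the parity of $d$. For $|t|=1$, the length of $\pi_i(t,\cdot)$ is $n+1$.

\begin{lemma}\label{nonzero}
Let $S$ be a set of $s+1\le n+1$ indices. For $i\in S$, let $h_i\in\Z[\e,U][x]$ have degree at most $d$ in $x$. Then the values of $\Delta_s$ and $\Gamma_s$ at $(h_i+\pi_i(t,x))_{i\in S}$ are nonzero elements of $\Z[\e,t,U]$.
\end{lemma}

\begin{proof}
Replace the powers $t^{w_{ij}}$ by independent variables $a_{ij}$. We get a polynomial in the $a_{ij}$ whose part of highest degree is the value of $\Delta_s$, or of $\Gamma_s$, at the generic diagonal tuple. This is nonzero by Lemma \ref{diag}. All partial degrees are less than $K$, so Kronecker's substitution $a_{ij}=t^{w_{ij}}$ sends distinct monomials to distinct powers of $t$.
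\end{proof}

We pass to the limit by taking lowest coefficients, as in \cite{Ca} and \cite{JPT}. Given a nonzero $R\in\Z[\e,t,U]$, take the coefficient of the lowest power of $t$ occurring in $R$, and in it the coefficient of the lowest power of $\e$. The result is a nonzero polynomial $\low(R)\in\Z[U]$. The phrase ``for $0<t\ll\e\ll1$'' means: for all sufficiently small $\e>0$, and all $t>0$ sufficiently small in terms of $\e$.

\begin{lemma}\label{low}
(a) If $\low(R)$ has no zero in a compact interval $J$, then neither has $R(\e,t,\cdot)$, for $0<t\ll\e\ll1$.

(b) $M(\low(R))\le\max\{|R(\e,t,U)| : |\e|=|t|=|U|=1\}$.
\end{lemma}

\begin{proof}
Write $R=t^\beta(R_1(\e,U)+t\,R_2)$ and $R_1=\e^\alpha(\low(R)+\e R_3)$, with polynomials $R_2,R_3$. Then (a) follows by applying compactness twice. For (b), Cauchy's inequality bounds $|\low(R)(U)|$ by the stated maximum when $|U|=1$. By Jensen's formula, $\log M(Q)$ is the mean of $\log|Q|$ on the unit circle.
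\end{proof}

\subsection{Geometric properties}

Define
\begin{align*}
p_0&=g+\e(x_1^2+\dots+x_n^2),\\
p_i&=f_i\quad\text{and}\quad p_{m+i}=-f_i&&(1\le i\le l),\\
p_i&=f_i-\e&&(l<i\le m),
\end{align*}
and let $P_i=p_i+\pi_i(t,x)$ for $0\le i\le m+l$. For $S\subset\{1,\dots,m+l\}$ with $s=\#S\le n$, put
$$R_S(\e,t,U)=\Delta_s\bigl(P_0-U,(P_i)_{i\in S}\bigr),\qquad Q_S=\low(R_S).$$
By Lemma \ref{nonzero}, $R_S\ne0$, so $Q_S$ is defined.

\begin{proposition}\label{root}
There is a set $S$ with $\#S\le\min\{m,n\}$ such that $Q_S(g^*)=0$.
\end{proposition}

\begin{proof}
For $\e>0$, let $T_\e=\{x\in\R^n\mid p_i(x)\ge0,\ 1\le i\le m+l\}$. This closed set is contained in $T$, and each point of $T$ lies in $T_\e$ for all small $\e$. Since $C$ is open and closed in $T$, both $T_\e\cap C$ and $T_\e\setminus C$ are closed in $\R^n$.

On $C$ we have $p_0\ge g^*+\e\|x\|^2$. So for small $\e$, $p_0$ attains a minimum $\mu_\e\ge g^*$ on $T_\e\cap C$, and the set $Z_\e$ of minimizers is compact. For every $x\in C$ we have $\limsup_{\e\to0}\mu_\e\le g(x)$. Therefore $\mu_\e\to g^*$.

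Fix a small $\e$, and choose a compact neighbourhood $N$ of $Z_\e$ with $N\cap T_\e\subset C$. For small $t>0$ all the $\pi_i$ are positive on $N$, so the compact set
$$N_t=\{x\in N\mid P_i(x)\ge0,\ 1\le i\le m+l\}$$
contains $Z_\e$. Let $z_t$ minimize $P_0$ on $N_t$, and put $\mu_{\e,t}=P_0(z_t)$. Any accumulation point $z$ of the $z_t$ as $t\to0$ lies in $N\cap T_\e\subset C$. Comparing $z_t$ with a point of $Z_\e$ gives $p_0(z)\le\mu_\e$, so $z\in Z_\e$. Hence $\mu_{\e,t}\to\mu_\e$, and $z_t$ is an interior point of $N$ for small $t$.

Let $S=\{i\ge1\mid P_i(z_t)=0\}$. For $1\le i\le l$, the sum $P_i+P_{m+i}=\pi_i+\pi_{m+i}$ is positive on $N$. Thus $\#S\le m$. The point $z_t$ is a local minimizer of $P_0$ on $\{P_i=0,\ i\in S\}$. If $\#S\le n$, the Lagrange multiplier rule shows that the gradients at $z_t$ of $P_0$ and of the $P_i$, $i\in S$, are dependent. If $\#S>n$, replace $S$ by a subset with $n$ elements; the $n+1$ gradients are again dependent. In both cases
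\begin{equation}\label{crit}
R_S(\e,t,\mu_{\e,t})=0\quad\text{for some $S$ with }\#S\le\min\{m,n\}.
\end{equation}

Suppose that none of the corresponding $Q_S$ vanishes at $g^*$. Then none of them vanishes on some compact interval $J$ with $g^*$ in its interior. For $0<t\ll\e\ll1$ we have $\mu_{\e,t}\in J$, and \eqref{crit} contradicts Lemma \ref{low}(a).
\end{proof}

\subsection{Obtaining the bounds}\label{sec:bounds}

For $s<n$, let $\Res$ be the resultant on $\P^n\times\P^s$ of $s+1$ forms of bidegree $(d,0)$ and $n$ forms of bidegree $(d-1,1)$. It is an integer polynomial that vanishes exactly when the forms have a common zero. Its degree in the coefficients of each form is the B\'ezout number of the other forms. This number is $D_s$ for each of the first $s+1$ forms, and $\binom{n-1}sd^{s+1}(d-1)^{n-1-s}=de_s/n$ for each of the last $n$. Define
$$\mathcal R_s(F)=\Res(F_0,\dots,F_s,q_1,\dots,q_n),\qquad q_j=\sum_{i=0}^s\lambda_i\frac{\partial F_i}{\partial x_j}.$$
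For $s=n$, let $\mathcal R_n=\Delta_n$, the resultant of $F_0,\dots,F_n$, which has degree $d^n=D_n$ in each form. In all cases $\mathcal R_s$ is homogeneous of degree $(s+1)D_s+de_s=E_s+e_s$.

\begin{proof}[Proof of Lemma \ref{diag}]
Replacing $F_0$ by $F_0-Ux_0^d$ does not change $q_1,\dots,q_n$. So $\mathcal R_s(F_0-Ux_0^d,F_1,\dots,F_s)$ has degree at most $D_s$ in $U$. Up to sign, the coefficient of $U^{D_s}$ is the resultant in which the first form is replaced by $x_0^d$ and all the others are kept.

Following \cite{JPT}, take $F_i=\sum_ja_{ij}x_j^d$, where all the minors of $(a_{ij})$ are nonzero. We claim that this coefficient does not vanish. A common zero would have $x_0=0$. The equations $F_1=\dots=F_s=0$ then force at least $s+1$ of the coordinates $x_1,\dots,x_n$ to be nonzero. For $s=n$ this is impossible. For $s<n$, each of these coordinates gives an equation $\sum_i\lambda_ia_{ij}=0$, and together they force $\lambda=0$. This proves the claim. In particular, $\mathcal R_s$ is not identically zero on diagonal tuples.

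By construction, $\mathcal R_s$ vanishes wherever $\Delta_s$ or $\Gamma_s$ does. For $s<n$ these are irreducible polynomials of different degrees $E_s$ and $e_s$. The Nullstellensatz, Gauss's lemma and a comparison of degrees give
\begin{equation}\label{factor}
\mathcal R_s=c_s\,\Delta_s\Gamma_s,\qquad c_s\in\Z\setminus\{0\},
\end{equation}
and this is trivially true for $s=n$. (For $s=0$ the factorization is classical; see \cite{BJ}.) Both assertions follow, because $\Gamma_s$ does not involve the coefficient of $x_0^d$ in $F_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{size}]
By \cite[Lemma 1.3]{So}, the absolute value of the resultant is at most the product of the lengths of its arguments, each raised to the corresponding degree. For $s<n$, the lengths of $q_1,\dots,q_n$ add up to at most $(s+1)d\Lambda\le nd\Lambda$. Their product is therefore at most $(d\Lambda)^n$. Hence, for all $s\le n$,
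\begin{equation}\label{resbound}
|\mathcal R_s(F)|\le\Lambda^{E_s+e_s}d^{de_s}.
\end{equation}

For a nonzero polynomial $W$ in several variables, let $\mathsf m(W)$ be the mean of $\log|W|$ over the unit torus. Jensen's formula gives three standard inequalities: $\mathsf m(W)\ge\log|W(0)|$; $\mathsf m(W)\ge \mathsf m(W_{\rm top})$, where $W_{\rm top}$ is the homogeneous part of highest degree; and $\mathsf m(W)\ge0$ if $W$ has integer coefficients.

Let $Z$ be the generic diagonal tuple, whose coefficients are our variables, and let $\rho=\Lambda/(n+1)$. The part of highest degree of $\Gamma_s(F+\rho Z)$ is $\rho^{e_s}\Gamma_s(Z)$, and $\Gamma_s(Z)$ is a nonzero integer polynomial by Lemma \ref{diag}. So $\mathsf m(\Gamma_s(F+\rho Z))\ge e_s\log\rho$. On the unit torus, the forms in $F+\rho Z$ have length at most $2\Lambda$. By \eqref{factor} and \eqref{resbound},
\begin{align*}
\log|\Delta_s(F)|&\le \mathsf m(\Delta_s(F+\rho Z))\le \mathsf m(\mathcal R_s(F+\rho Z))-\mathsf m(\Gamma_s(F+\rho Z))\\
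&\le(E_s+e_s)\log(2\Lambda)+de_s\log d-e_s\log\rho.
\end{align*}
This is the first inequality. The second follows from $e_s\le E_s/(d-1)$ and $d^{d/(d-1)}\le2d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $S$ as in Proposition \ref{root}, and let $s=\#S$. By Lemma \ref{diag}, $\deg Q_S\le\deg_UR_S\le D_s\le D$.

When $|\e|=|t|=|U|=1$, the polynomial $P_0-U$ has length at most $L+n+(n+1)+1$. The other $P_i$ have length at most $L+n+2$. Lemmas \ref{size} and \ref{low}(b), with $\Lambda=L+2n+2$, give $M(Q_S)\le B^{E_s}\le B^{(n+1)D}$.

The minimal polynomial of $g^*$ divides $Q_S$ in $\Z[U]$, so it satisfies the same two bounds. Finally, $M(\alpha)^{-1}\le|\alpha|\le M(\alpha)$ for every nonzero algebraic number $\alpha$.
\end{proof}

\begin{remark}
These estimates imply \eqref{old} whenever $m\ge1$. Indeed, $\tilde H\ge 2n+2$ and $\binom{n+d}n\le\frac32d^n$, so we may take $\Lambda\le2d^n\tilde H$. Then $B\le8d^{n+1}\tilde H^2\le(2^{4-n/2}\tilde Hd^n)^2$. For $n\ge3$ this suffices, since $(n+1)D\le\frac12n2^nd^n$. For $n=2$ we have $E_s\le6d^2$ and $e_s\le2d$, and the first inequality of Lemma \ref{size} gives $M(g^*)\le(8d^2\tilde H)^{7d^2}$.
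\end{remark}

We now prove that the bounds are sharp. We use Hilbert's irreducibility theorem in the following form \cite[Chapter 9]{La}. Let $A$ and $Y$ be groups of variables, and let $W\in\Q[A,Y]$ be irreducible and of positive degree in $Y$. Then the integer points $a$ for which $W(a,Y)$ is irreducible over $\Q$ are Zariski dense. If $A$ is a single variable, they include infinitely many positive integers.

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) Since $D_1>D_0$, we have $D=D_s$ for some $1\le s\le\min\{m,n\}$. We use $s$ equations, repeating one of them if $m>s$.

Consider real tuples $(g,f_1,\dots,f_s)$ of degree at most $d$ such that $\{f_1=\dots=f_s=0\}$ meets the open ball $\|x\|<2$ but not its boundary. For such a tuple, this set has a compact connected component. The choice $f_1=\|x\|^2-1$ and $f_i=x_i$ for $2\le i\le s$ defines a transversal intersection. So these tuples contain a nonempty open cone $\Omega$. Choose an integer tuple $A'\in\Omega$ with $\Delta_s(A')\ne0$.

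Let $A$ be a tuple with indeterminate coefficients, and put
$$W(A,\tau,U)=\Delta_s\bigl(A+\tau A'-(U,0,\dots,0)\bigr).$$
This polynomial is obtained from $\Delta_s(A)$ by an automorphism of $\Q[A,\tau,U]$, so it is irreducible. By Lemma \ref{diag}, it has degree $D$ in $U$. By Hilbert's theorem we can fix an integer tuple $A$ for which $W(\tau,U)=W(A,\tau,U)$ is irreducible over $\Q$ and still has degree $D$ in $U$.

The coefficients of $W$ with respect to $U$ are then coprime in $\Q[\tau]$. Hence, for integer $\tau$, the content of $W(\tau,\cdot)$ divides a fixed nonzero integer. Moreover, $W(\tau,0)=\Delta_s(A+\tau A')$ has degree $E_s=(n+1)D$ in $\tau$.

By Hilbert's theorem again, $W(\tau,\cdot)$ is irreducible of degree $D$ for infinitely many positive integers $\tau$. For large such $\tau$, the tuple $A+\tau A'$ lies in $\Omega$, and its largest length $L$ is of order $\tau$. Let $g^*$ be the minimum of its first entry on a compact component of the zero set of the other entries. By the Lagrange multiplier rule, $W(\tau,g^*)=0$. So the minimal polynomial of $g^*$ is $W(\tau,\cdot)$ divided by its content. It has degree $D$, and its constant term has absolute value at least $cL^{(n+1)D}$. The Mahler measure is at least this absolute value.

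(b) The classical system $Hx_1=1$, $x_{j+1}=x_j^d$ $(1\le j<n)$, with $g=x_n^d$, gives $g^*=H^{-d^n}$.

Now let $d\ge3$ and $k=d-2$. By the divisor bound, the products of $n$ integers in $[H/2,H]$ take at least $H^{n-o(1)}$ distinct values. All of them lie in $[(H/2)^n,H^n]$. So there are integers $a_j,b_j\in[H/2,H]$, $0\le j<n$, with
$$0<\theta:=\prod_j(b_j/a_j)-1\le H^{-n+o(1)}.$$
With $x_0=1$, consider the $n$ equations
$$a_jx_{j+2}x_j^k=b_jx_{j+1}^{k+1}\quad(0\le j\le n-2),\qquad a_{n-1}x_1x_{n-1}^k(1+x_1)=b_{n-1}x_n.$$
They have degree at most $d$ and length at most $3H$. In the open positive orthant, put $r_j=x_{j+1}/x_j$. The first $n-1$ equations read $r_{j+1}=(b_j/a_j)r_j^k$. Their product is $x_n/(x_1x_{n-1}^k)=\prod_{j\le n-2}(b_j/a_j)$, so the last equation reduces to $x_1=\theta$.

Thus the system has exactly one solution in the open positive orthant, and this point is a compact component. At this point $x_n=r_0\cdots r_{n-1}=O(\theta^{k^{n-1}})$. For $g=x_n^d$ we obtain $0<g^*\le H^{-ndk^{n-1}+o(1)}$.
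\end{proof}

\section{Bounds for the separation between disjoint connected components}\label{sec:sep}

Theorem \ref{main} applies to the squared distance on $C_1\times C_2\subset\R^{2n}$. It bounds any nonzero distance between components of arbitrary semialgebraic sets, with an exponent of order $d^{2n}$. To do better when $C_1$ is compact, we stay in $\R^n$ and relax the constraints defining $T_1$. The discriminants show that a small relaxation does not change the topology. We use the following form of the Ehresmann--Thom isotopy argument.

\begin{lemma}\label{iso}
Let $h_1,\dots,h_r\in\R[u,x]$ have degree at most $d$ in $x$. Assume that $\Delta_s\Gamma_s$ does not vanish at $(h_i(u,\cdot))_{i\in S}$ for any $u\in[a,b]$ and any $S$ with $1\le\#S=s+1\le n+1$. Then there is a continuous family of homeomorphisms $\Phi_u$ of $\R^n$, $u\in[a,b]$, such that $\Phi_a$ is the identity and the sign of $h_i(u,\Phi_u(x))$ is independent of $u$, for all $i$ and $x$.
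\end{lemma}

\begin{proof}
Homogenize the $h_i$ to degree $d$, put $h_0=x_0$, and restrict these functions to the unit sphere $\Sigma\subset\R^{n+1}$. Fix $(u,\xi)\in[a,b]\times\Sigma$. Since $\Delta_n\neq0$, at most $n$ of $h_1,\dots,h_r$ vanish there. The gradients of those among $h_0,\dots,h_r$ that vanish there are independent. This follows from $\Delta_s\ne0$ if $\xi_0\ne0$, and from $\Gamma_s\ne0$ if $\xi_0=0$. By Euler's identity, these gradients are tangent to $\Sigma$.

Near $(u,\xi)$ we can therefore choose a smooth field $v$, tangent to $\Sigma$, with $\partial_uh_i+\nabla h_i\cdot v=0$ for these indices $i$. We shrink the neighbourhood so that the other $h_i$ do not vanish in it. A partition of unity gives a field on $[a,b]\times\Sigma$ that satisfies the $i$-th equation near $\{h_i=0\}$, for every $i$. Its flow exists on $[a,b]$ by compactness, and it preserves the sign of every $h_i$. In particular it preserves the hemisphere $x_0>0$, which we identify with $\R^n$.
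\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
Replacing each equation by two inequalities, write $T_\nu=\{p_i\ge0,\ i\in I_\nu\}$ for $\nu=1,2$, with disjoint index sets $I_1,I_2$. Put $E=(n+1)D$. The distance $\delta>0$ is attained at points $y_1\in C_1$ and $y_2\in C_2$. Suppose that $\delta<B^{-2E}$, and put $b=B^E\delta<B^{-E}$.

Theorem \ref{main}, applied to $\pm x_j^d$, shows that the coordinates of $y_1$ have absolute value at most $\rho=B^{E/d}$. Note that $\rho\ge B>3dL$. On the segment $[y_1,y_2]$, the coordinates are bounded by $\rho(1+1/d)$. So each $p_i$ varies along the segment by at most $3dL\rho^{d-1}\delta<b$. Hence
\begin{equation}\label{segment}
p_i\ge-b\quad\text{on }[y_1,y_2],\qquad i\in I_1.
\end{equation}
Choose a compact neighbourhood $N$ of $C_1$ with $N\cap T_1=C_1$ and $N\cap C_2=\emptyset$. Then choose $a\in(0,b)$ such that $\min_{i\in I_1}p_i\le-2a$ on $\partial N$.

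Define
$$P_i=p_i+\pi_i(\e,x)+U\quad(i\in I_1),\qquad P_i=p_i+\pi_i(t,x)\quad(i\in I_2).$$
Let $S\subset I_1\cup I_2$ have $s+1\le n+1$ elements. The values of $\Delta_s$ and $\Gamma_s$ at $(P_i)_{i\in S}$ are nonzero polynomials, as one sees from Lemma \ref{nonzero} after setting $\e=t$. The second does not involve $U$. By Lemmas \ref{size} and \ref{low}(b), the lowest coefficient of the first has Mahler measure at most $B^E$. It therefore has no root in $[a,b]\subset(0,B^{-E})$. By Lemma \ref{low}(a), Lemma \ref{iso} applies to the $P_i$ on $[a,b]$, for $0<t\ll\e\ll1$.

Fix such an $\e$, small enough that $0<\pi_i(\e,\cdot)<a$ on $N\cup[y_1,y_2]$ for $i\in I_1$. Put
\begin{align*}
X_u&=\{x\mid p_i(x)+\pi_i(\e,x)+u\ge0,\ i\in I_1\},\\
Y_t&=\{x\mid p_i(x)+\pi_i(t,x)\ge0,\ i\in I_2\}.
\end{align*}
For $u\in[a,b]$, let $V_u$ be the connected component of $X_u$ containing $y_1$. The sets $V_u$ increase with $u$ and do not depend on $t$. Since $X_a\cap\partial N=\emptyset$, the set $V_a$ lies in $N$ and is compact. By \eqref{segment}, $y_2\in V_b$.

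For small $t>0$ we have $y_2\in Y_t$. Let $\Phi_u$ be the family given by Lemma \ref{iso}. It maps $X_a$ onto $X_u$ and preserves $Y_t$. The path $u'\mapsto\Phi_{u'}(y_1)$, $a\le u'\le u$, stays in $X_u$, so $\Phi_u(V_a)=V_u$. In particular, $V_b$ is compact. Moreover,
$$u\longmapsto\Phi_u\bigl(\Phi_b^{-1}(y_2)\bigr),\qquad a\le u\le b,$$
is a path in $V_b\cap Y_t$ from a point of $V_a\subset N$ to $y_2$.

Now let $t\to0$. The images of these paths are compact connected subsets of the fixed compact set $V_b$. Along a subsequence they converge in the Hausdorff metric to a connected set that contains $y_2$ and meets $N$. This set lies in $T_2$, because $\pi_i(t,\cdot)\to0$ uniformly on $V_b$. Hence it lies in $C_2$, which contradicts $N\cap C_2=\emptyset$.
\end{proof}

\begin{example}
Let $C_1$ be the point defined by $Hx_1=1$ and $x_{j+1}=x_j^d$ for $1\le j<n$. Let $C_2$ be the hypersurface $Hx_1-1=x_n^d$. These sets are disjoint, and moving the point in the $x_1$ direction shows that their distance is at most $H^{-d^n-1}$. So the exponent in Theorem \ref{sep} has optimal order in $d$ for each $n$.
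\end{example}

\begin{example}
Let $n=k+4$ with $k\ge1$, and use coordinates $(\alpha,\beta,z,y_0,\dots,y_k)$. Both sets below satisfy
$$z\ge0,\qquad zy_0=1,\qquad y_{j+1}y_0^{d-1}=y_j^d\quad(1\le j<k),$$
so that $y_k/y_0=(y_1/y_0)^q$ with $q=d^{k-1}$. For $T_1$ we add $Hy_1=y_0$, $\alpha y_0=y_k$ and $\beta=0$. For $T_2$ we add $y_1=\alpha y_0$ and $\beta y_0=y_k$. Both sets are basic closed and connected.

Their projections to the $(\alpha,\beta)$-plane are the point $(H^{-q},0)$ and the curve $\beta=\alpha^q$, so their distance is positive. Take $\alpha=H^{-q}$ and the same $y_0$ in both sets, and let $y_0\to0$. This shows that the distance is at most $H^{-q^2}=H^{-d^{2n-10}}$. Thus, for $n\ge11$ and large $d$, Theorem \ref{sep} fails if neither component is compact.
\end{example}

\end{document}
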